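\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\H{{\mathbf H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\widetilde{L}}
\renewcommand{\a}{\alpha}

\title[Stochastic recursions]{Stochastic recursions under Kesten's assumption: necessary and sufficient conditions when $\E|B|^\a=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the solution of $R\stackrel{d}{=}AR+B$ when $\E|A|^\a=1$, $0<\E|A|^\a\log|A|<\infty$ and $\E|B|^\a=\infty$. For $A\geq0$ we find necessary and sufficient conditions for the tail formula of Damek and Ko\l{}odziejek, allowing any dependence between $A$ and $B$ and an arithmetic law of $\log A$. We also compute the correction caused by a very heavy left tail of $B$. For signed $A$, and with no regularity of $B$, we show that a large value of $R$ is produced by one term of its series. In the non-arithmetic case it follows that the tail of $|R|$ is regularly varying with index $-\a$ if and only if the truncated $\a$-th moment of $|B|$ is slowly varying. This equivalence extends to random matrices.
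\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results and motivation}
Let $(A_n,B_n)_{n\geq1}$ be independent copies of a random vector $(A,B)$. Put $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$. We work under the assumptions
\begin{itemize}
\item[(A)] $\E|A|^\a=1$ and $\rho:=\E|A|^\a\log|A|\in(0,\infty)$ for some $\a>0$,
\item[(B)] $\E\log^+|B|<\infty$.
\end{itemize}
The recursion $X_n=A_nX_{n-1}+B_n$ then has a unique stationary law. It is the law of the \emph{perpetuity} $R=\sum_{n\geq1}\Pi_{n-1}B_n$, which solves
\begin{equation}\label{fix}
R\stackrel{d}{=}AR+B,\qquad R\text{ independent of }(A,B).
\end{equation}
The Kesten--Grincevi\v{c}ius--Goldie theorem describes the tail of $R$ when $\E|B|^\a<\infty$. Our subject is the complementary case. Write $B_\pm=\max\{\pm B,0\}$ and
\[
L(x)=x^\a\P(B>x),\qquad \Lt(x)=\int_0^xL(t)\frac{\dd t}{t}=\frac1\a\E(B_+\wedge x)^\a .
\]
For $A\geq0$ and $\E B_+^\a=\infty$, Damek and Ko\l{}odziejek \cite[Theorem 1.1]{DK20} obtained the formula
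\begin{equation}\label{DK}
x^\a\P(R>x)\sim\frac{\Lt(x)}{\rho}.
\end{equation}
Here $\sim$ means that the ratio tends to $1$, and unspecified limits are taken as $x\to\infty$. Their theorem has four further hypotheses:
\begin{itemize}
\item[(a)] the law of $\log A$ given $A>0$ is non-arithmetic,
\item[(b)] $L$ is slowly varying,
\item[(c)] $\E B_-^{\a-\eps}<\infty$ for all $\eps\in(0,\a)$,
\item[(d)] $\E A^\eta B_+^{\a-\eta}<\infty$ for some $\eta\in(0,\a)\cap(0,1]$.
\end{itemize}
We replace (a)--(d) by conditions which are both necessary and sufficient (Theorem \ref{main}). We then describe the tail of $|R|$ for every $B$ with $\E|B|^\a=\infty$, however irregular or heavy (Theorem \ref{anyB}).

\subsection{Perpetuities}
Define
\[
k(t)=\E |A|^\a\Ind{B<-t},\qquad \Theta=\{\theta\in\R\colon \E|A|^{\a+\ii\theta}\Ind{A\neq0}=1\}.
\]
We speak of the \emph{non-arithmetic case} when the law of $\log|A|$ given $A\neq0$ is non-arithmetic. Then $\Theta=\{0\}$. Otherwise $\Theta=(2\pi/\omega)\Z$, where $\omega$ is the span of this law. Our main result is the following.

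\begin{theorem}\label{main}
Suppose that $A\geq0$, that {\rm(A)} and {\rm(B)} hold, and that $\E B_+^\a=\infty$. Then \eqref{DK} holds if and only if the following three conditions are satisfied:
\begin{itemize}
\item[\rm(C-1)] $\Lt$ is slowly varying,
\item[\rm(C-2)] $\int_1^x\Lt(t)k(t)\,t^{-1}\dd t=o(\Lt(x))$,
\item[\rm(C-3)] $\int_1^xt^{\ii\theta}L(t)\,t^{-1}\dd t=o(\Lt(x))$ for every $\theta\in\Theta\setminus\{0\}$.
\end{itemize}
\end{theorem}

Condition (C-2) is void for $B\geq0$, and (C-3) is void in the non-arithmetic case. The next statement shows that (a) and (d) can be deleted from the theorem of \cite{DK20}, and that (b) and (c) can be considerably weakened.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, suppose that $\E A^\a\log^+B_-<\infty$. This is so if $A$ and $B$ are independent, or if $\E B_-^p<\infty$ for some $p>0$.
\begin{itemize}
\item[\rm(i)] If $L$ is slowly varying, then \eqref{DK} holds.
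\item[\rm(ii)] In the non-arithmetic case, \eqref{DK} holds if and only if $\Lt$ is slowly varying.
\end{itemize}
\end{corollary}

Condition (C-2) is not automatic. If large values of $A$ come together with very negative values of $B$, the recursion may be thrown to the negative half-line while it grows from level $t$ to level $x$. This effect can be computed.

\begin{theorem}\label{killing}
In the setting of Theorem \ref{main}, consider the non-arithmetic case and assume {\rm(C-1)}. Then
\begin{equation}\label{eq:killing}
x^\a\P(R>x)=\frac1\rho\int_0^x\exp\Big(-\frac1\rho\int_t^xk(s)\frac{\dd s}{s}\Big)L(t)\frac{\dd t}{t}+o(\Lt(x)).
\end{equation}
\end{theorem}

The Appendix contains a pair $(A,B)$ satisfying (a), (b) and (d) for which the constant $1/\rho$ in \eqref{DK} has to be replaced by $1/(\rho+\frac14)$. When the integral in \eqref{eq:killing} is $o(\Lt(x))$, the theorem gives only an upper bound.

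Next we allow $A$ to take both signs and impose no regularity on $B$. Let
\[
T(x)=\sum_{n\geq1}\P(|\Pi_{n-1}B_n|>x),\qquad m(x)=\E(|B|\wedge x)^\a .
\]
Both functions depend only on the marginal laws of $|A|$ and $|B|$.

\begin{theorem}\label{anyB}
Assume {\rm(A)}, {\rm(B)} and $\E|B|^\a=\infty$.
\begin{itemize}
\item[\rm(i)] For every $\lambda>1$,
\begin{equation}\label{sandwich}
(1-o(1))\,T(\lambda x)\leq\P(|R|>x)\leq(1+o(1))\,T(x/\lambda),
\end{equation}
and $T(x/\lambda)/T(\lambda x)$ is bounded. In particular, $\P(|R|>x)\sim T(x)$ as soon as one of these two functions is regularly varying.
\item[\rm(ii)] In the non-arithmetic case, $\P(|R|>x)$ is regularly varying with index $-\a$ if and only if $m$ is slowly varying. Then $x^\a\P(|R|>x)\sim m(x)/(\a\rho)$. If in addition $\P(A<0)>0$, then
\[
x^\a\P(R>x)\sim x^\a\P(R<-x)\sim\frac{m(x)}{2\a\rho}.
\]
\end{itemize}
\end{theorem}

The last formula was proved in \cite[Theorem 5.2]{DK20} for $B$ with balanced regularly varying tails and $\E|A|^{\a+\eps}<\infty$. One cannot take $\lambda=1$ in \eqref{sandwich}; see the Appendix. Section \ref{general} also contains a version of (ii) for random matrices and a result for $\rho=\infty$.

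\subsection{Previous results on perpetuities}
Under (A) and $\E|B|^\a<\infty$, the function $x^\a\P(R>x)$ has a finite limit in the non-arithmetic case \cite{Kes73,Gri75,Gol91}. Matrix versions are due to Kesten \cite{Kes73} and Guivarc'h and Le Page \cite{GL16}. Kevei \cite{Kev16} treated $\rho=\infty$, assuming a moment of $B$ of order greater than $\a$. If $B$ is regularly varying with index $-\beta$, where $0<\beta<\a$, the tails of $|R|$ and $|B|$ are asymptotically proportional \cite{Gri75,Gre94}. Slowly varying tails are studied in \cite{Dy16}.

The closest works to ours are \cite{DK20} and its predecessor \cite{DK18}, which proves \eqref{DK} for $\sup_n\Pi_{n-1}B_n$ under (a), (b) and (d). It is remarked in \cite{DK18} that the renewal theorem used there remains true for arithmetic laws. Both papers also give second order terms under stronger hypotheses, which we do not consider.

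Approximating the tail of a randomly weighted series by the sum of the tails of its terms is a familiar idea; see \cite{HS08,ZSW09}. Those results need summability of moments of the weights of orders near the tail index of $B$. This fails in the critical case, since $\E|\Pi_n|^\a=1$ for all $n$.

\subsection{Lipschitz iterations}
The comparison argument of \cite[Theorems 1.3 and 1.4]{DK20} carries our results over to random Lipschitz maps $\Psi$ close to affine ones.

\begin{theorem}\label{ifs}
Let both $(A,B)$ and $(A,B')$ satisfy the assumptions of Theorem \ref{main} and {\rm(C-1)--(C-3)}, and put $\Lt_1(x)=\a^{-1}\E(B'_+\wedge x)^\a$. Let $X\stackrel{d}{=}\Psi(X)$ with $X$ independent of $\Psi$. Suppose that a.s.
\[
Ay+B'\leq\Psi(y)\leq Ay+B,\qquad y\in\R,
\]
or that $X\geq0$ and a.s. $\max\{Ay,B'\}\leq\Psi(y)\leq Ay+B$ for $y\geq0$. Then
\[
(1-o(1))\,\Lt_1(x)/\rho\leq x^\a\P(X>x)\leq(1+o(1))\,\Lt(x)/\rho .
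\]
\end{theorem}

\begin{proof}
Take independent copies $(\Psi_n,A_n,B_n,B_n')$, independent of $X$. Then
\[
X\stackrel{d}{=}\Psi_1\circ\dots\circ\Psi_n(X)\leq\sum_{j\leq n}\Pi_{j-1}B_j+\Pi_nX\to R\quad\text{a.s.}
\]
So $X$ is stochastically smaller than $R$. In the first case it is likewise stochastically larger than the perpetuity generated by $(A,B')$, and Theorem \ref{main} applies to both bounds. In the second case it is stochastically larger than $\sup_n\Pi_{n-1}(B_n')_+$. By Theorem \ref{one}(ii) and Lemma \ref{kesten} below, the tail of this supremum is equivalent to the function $T$ of the pair $(A,B'_+)$. That function is equivalent to $x^{-\a}\Lt_1(x)/\rho$ by Theorems \ref{main} and \ref{anyB}(i).
\end{proof}

\subsection{Structure of the paper}
Section \ref{prelim} collects facts on regular variation and renewal measures. Section \ref{tool} states a general principle of one large term, whose proof is given in Section \ref{proofone}, and deduces Theorem \ref{anyB}(i). Theorems \ref{main} and \ref{killing} and Corollary \ref{cor} are proved in Section \ref{perp}. Signed and matrix coefficients are the subject of Section \ref{general}. The Appendix consists of examples. The letter $C$ denotes constants which do not depend on $x$ and may change from line to line.

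\section{Preliminaries}\label{prelim}
\subsection{Regular variation}
A measurable, eventually positive function $\ell$ is \emph{slowly varying} if $\ell(\lambda x)\sim\ell(x)$ for all $\lambda>0$. The function $x^\beta\ell(x)$ is then \emph{regularly varying with index $\beta$}. For monotone $\ell$ it is enough to check one $\lambda\neq1$. We use the uniform convergence theorem and Potter's bounds \cite[Theorems 1.2.1 and 1.5.6]{BGT89}.

For $B$ not a.s. zero and $\delta>0$, put
\[
m_0(x)=\E|B|^\a\Ind{|B|\leq x},\qquad \sigma_\delta(x)=x^\a\sum_{j\geq0}\P(|B|>2^j\delta x).
\]
Thus $m(x)=m_0(x)+x^\a\P(|B|>x)$. The following lemma is essentially classical, cf. \cite[VIII.9]{Fel71}.

\begin{lemma}\label{trunc}
The function $m$ is slowly varying if and only if $m_0$ is. In this case $m\sim m_0$ and $\sigma_\delta=o(m)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
We have $m(x)-m(x/2)\geq(1-2^{-\a})x^\a\P(|B|>x)$. So slow variation of $m$ implies $m_0\sim m$. Conversely, let $m_0$ be slowly varying and $0<\eps<2^{\a/2}-1$. For large $x$ we have $m_0(2x)\leq(1+\eps)m_0(x)$, and hence
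\[
x^\a\P(2^jx<|B|\leq2^{j+1}x)\leq\eps\,2^{-j\a}(1+\eps)^jm_0(x),\qquad j\geq0.
\]
Multiplying by $j+1$ and summing, we get $\sigma_1=o(m_0)$, so that $m\sim m_0$. Finally, $\sigma_\delta(x)=\delta^{-\a}\sigma_1(\delta x)$.
\end{proof}

\subsection{Renewal theory}
Assume (A) and let $\dd\Q=|A|^\a\dd\P$. Since $\E_\Q|A|^{-\a}\leq1$, the variable $Z=\log|A|$ is $\Q$-integrable with mean $\rho$. Let $\H$ be the renewal measure of the random walk whose steps have the $\Q$-law of $Z$, and let $U(x)=\sum_{n\geq0}\P(|\Pi_n|>x)$. A change of measure gives
\begin{equation}\label{UH}
x^\a U(x)=x^\a\int_{(\log x,\infty)}e^{-\a z}\H(\dd z)=\int_0^\infty\a e^{-\a t}\,\H((\log x,\log x+t])\,\dd t .
\end{equation}
We have $\sup_u\H((u,u+1])<\infty$. Blackwell's theorem states that $\H((u,u+t])\to t/\rho$ as $u\to\infty$, for every $t>0$ in the non-arithmetic case and for positive multiples $t$ of the span otherwise \cite[XI.9]{Fel71}. Therefore
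\begin{equation}\label{U}
\sup_{x>0}x^\a U(x)<\infty,\qquad\liminf_{x\to\infty}x^\a U(x)>0,
\end{equation}
and in the non-arithmetic case
\begin{equation}\label{Ulim}
x^\a U(x)\to1/(\a\rho).
\end{equation}

We also need the Choquet--Deny theorem \cite{CD60}. It says that a bounded continuous function $\chi$ with $\chi(u)=\E_\Q\chi(u-Z)$ for all $u\in\R$ is constant in the non-arithmetic case, and has the span $\omega$ as a period otherwise.

\section{One large term}\label{tool}
In this section $A$ is a random $d\times d$ matrix and $B$ is a random vector in $\R^d$. Conditions (A) and (B) are not assumed. Let $|\cdot|$ be the Euclidean norm and $\|\cdot\|$ the operator norm. Put
\[
Y_n=\Pi_{n-1}B_n,\qquad W_n=\|\Pi_{n-1}\|\,|B_n|,\qquad M=\sup_nW_n,
\]
\[
U(x)=\sum_{n\geq0}\P(\|\Pi_n\|>x),\qquad T(x)=\sum_{n\geq1}\P(W_n>x)=\E\,U(x/|B|),
\]
with $U(\infty)=0$. For $d=1$ this agrees with the earlier notation. As in \cite{DK20}, it is convenient to test against smoothed indicators. Let $\G$ be the class of bounded Lipschitz functions on $\R^d$ which vanish in a neighbourhood of $0$.

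\begin{theorem}\label{one}
Suppose that $0<T(x)<\infty$ for all $x>0$ and $\limsup T(x/2)/T(x)<\infty$.
\begin{itemize}
\item[\rm(i)] The series $R=\sum_nY_n$ converges absolutely a.s., and $\P(\sum_nW_n>x)\leq CT(x)$ for all $x>0$.
\item[\rm(ii)] If $U(x)=o(T(x))$, then $\P(M>x)\sim T(x)$ and
\begin{equation}\label{L1}
\E\Big|g(R/x)-\sum_{n\geq1}g(Y_n/x)\Big|=o(T(x))\qquad\text{for every }g\in\G.
\end{equation}
\item[\rm(iii)] If $d=1$ and $\P(AB\neq0)>0$, then conversely \eqref{L1} implies $U(x)=o(T(x))$.
\end{itemize}
\end{theorem}

For $d=1$ the condition on $T(x/2)/T(x)$ is automatic when $\P(|A|>1)>0$, because $T(x)\geq\P(|A|>a)T(x/a)$ for $a>1$. The proof of Theorem \ref{one} is deferred to Section \ref{proofone}. It relies on the following observation.

\begin{lemma}\label{visits}
For every deterministic matrix $G$ and every $y>0$,
\[
\sum_{n\geq0}\P(y<\|G\Pi_n\|\leq2y)\leq U(1/2).
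\]
In particular, $U(2^{-j}t)\leq U(t)+jU(1/2)$ for $t>0$ and $j\geq1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $n$ with $y<\|G\Pi_n\|\leq2y$. If $\tau+j$ is also such an index, then $\|A_{\tau+1}\cdots A_{\tau+j}\|>1/2$. The strong Markov property gives the first claim, and $G=I$ gives the second.
\end{proof}

\begin{lemma}\label{kesten}
Suppose that $U$ satisfies \eqref{U}, $\E\log^+|B|<\infty$ and $\E|B|^\a=\infty$. Then $x^\a T(x)\to\infty$, and the assumptions of Theorem \ref{one}{\rm(i), (ii)} hold. Moreover, for $\delta>0$,
\begin{equation}\label{Tbound}
x^\a\,\E\,U(x/|B|)\Ind{|B|>\delta x}\leq C_\delta\sigma_\delta(x),\qquad x^\a T(x)\leq Cm_0(\delta x)+C_\delta\sigma_\delta(x).
\end{equation}
\end{lemma}

\begin{proof}
If $2^j\delta x<|B|\leq2^{j+1}\delta x$, then $U(x/|B|)\leq C_\delta(j+1)$ by Lemma \ref{visits}. Summing over $j\geq0$ gives the first bound in \eqref{Tbound}, and the second follows from \eqref{U}. Since $\sigma_\delta$ is finite, so is $T$.

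The function $U$ is positive, hence so is $T$. The ratio $U(t/2)/U(t)$ is bounded on $(0,\infty)$, by \eqref{U} for large $t$ and by Lemma \ref{visits} for the remaining $t$. Thus $T(x/2)/T(x)$ is bounded. Fatou's lemma and \eqref{U} give $\liminf x^\a T(x)\geq c\,\E|B|^\a=\infty$, where $c>0$. Hence $U=o(T)$.
\end{proof}

For $\lambda>1$ define $g_\lambda\in\G$ by $g_\lambda(y)=(\lambda-1)^{-1}\int_1^\lambda\Ind{|y|>s}\,\dd s$. Then
\begin{equation}\label{cut}
\Ind{|y|>\lambda}\leq g_\lambda(y)\leq\Ind{|y|>1}\leq g_\lambda(\lambda y)\leq\Ind{|y|>1/\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{anyB}{\rm(i)}]
By Lemma \ref{kesten}, the values $T(\lambda x)$, $T(x)$ and $T(x/\lambda)$ are comparable and \eqref{L1} holds. Apply \eqref{L1} to $g_\lambda$ and $g_\lambda(\lambda\,\cdot)$ and use \eqref{cut}. The last assertion follows on letting $\lambda\downarrow1$.
\end{proof}

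\section{Perpetuities}\label{perp}
Throughout this section $A\geq0$, conditions (A) and (B) hold, and $\E B_+^\a=\infty$. Thus $\Lt(x)\uparrow\infty$. We take $R$ independent of $(A,B)$.

\subsection{A balance identity}
Let $f(t)=t^\a\P(R>t)$ and
\[
h_x(y)=\frac{(y_+\wedge x)^\a}{\a}=\int_0^xt^{\a-1}\Ind{y>t}\,\dd t .
\]
For $c>0$, the value $h_x(cy)$ lies between $h_x(y)$ and $c^\a h_x(y)$. Also $\Lt(x)=\E h_x(B)$ and
\begin{equation}\label{growth}
\Lt(sx)\leq(1\vee s^\a)\Lt(x),\qquad s,x>0.
\end{equation}
Both directions of Theorem \ref{main} start from the bound
\begin{equation}\label{apriori}
f(t)\leq C\Lt(t),\qquad t>0.
\end{equation}
It always holds on bounded intervals, because $\a\Lt(t)\geq t^\a\P(B>t_0)$ for $t\leq t_0$. So it follows from \eqref{DK}. It also follows from (C-1). Indeed, $R\leq\sum_n\Pi_{n-1}(B_n)_+$, and we may apply Theorem \ref{one}(i), \eqref{Tbound} and Lemma \ref{trunc} to $(A,B_+)$.

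Following Goldie \cite{Gol91}, we rewrite \eqref{fix} as
\begin{equation}\label{goldie}
f(t)-\E_\Q f(t/A)=\psi_+(t)-\psi_-(t),
\end{equation}
where
\[
\psi_+(t)=t^\a\P(AR\leq t<AR+B),\qquad\psi_-(t)=t^\a\P(AR+B\leq t<AR).
\]
We do not need $\psi_+-L$ or $\psi_-$ to be integrable with respect to $\dd t/t$. It is enough to know their integrals up to $o(\Lt(x))$. Put
\[
V(x)=\int_0^xf(t)k(t)\frac{\dd t}{t}.
\]

\begin{proposition}\label{gainloss}
If \eqref{apriori} holds, then
\[
\int_0^x|\psi_+(t)-L(t)|\frac{\dd t}{t}=o(\Lt(x)),\qquad\int_0^x\psi_-(t)\frac{\dd t}{t}=V(x)+o(\Lt(x)).
\]
\end{proposition}

\begin{proof}
By \eqref{apriori} and \eqref{growth},
\begin{equation}\label{cond}
s^\a\P(AR>s\mid A,B)=A^\a f(s/A)\Ind{A>0}\leq C(1+A^\a)\Lt(s),\qquad s>0.
\end{equation}
We first show that for $\lambda\geq2$, with $C$ independent of $\lambda$,
\begin{equation}\label{smallB}
\E|h_x(AR+B)-h_x(AR)|\Ind{AR>\lambda|B|}\leq C\Lt(x)/\lambda .
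\end{equation}
If $a>2|b|$, then $|h_x(a+b)-h_x(a)|\leq C|b|a^{\a-1}\Ind{a\leq2x}$. Condition on $(A,B)$ with $B\neq0$, and split the range of $AR$ at the points $s_j=2^j\lambda|B|$, $j\geq0$. By \eqref{cond}, the conditional expectation is at most
\[
C\sum_{j\colon s_j\leq2x}|B|s_j^{\a-1}\P(AR>s_j\mid A,B)\leq C(1+A^\a)\Lt(2x)\sum_{j\geq0}\frac{2^{-j}}{\lambda}.
\]
This proves \eqref{smallB}.

\emph{The first integral.} It is bounded by $\E D\Ind{B>0}$, where
\[
D=\int_0^xt^{\a-1}\big|\Ind{AR\leq t<AR+B}-\Ind{t<B}\big|\,\dd t .
\]
Fix $K>0$ and $\lambda\geq2$. On $\{B>0,\,|R|>K\}$ we use
\[
D\leq h_x(B)+h_x(AR+B)-h_x(AR).
\]
If $AR\leq\lambda B$, the right-hand side is at most $(1+(1+\lambda)^\a)h_x(B)$. By independence and \eqref{smallB},
\[
\E D\Ind{B>0,|R|>K}\leq\big(1+(1+\lambda)^\a\big)\P(|R|>K)\Lt(x)+C\Lt(x)/\lambda .
\]
On $\{B>0,\,|R|\leq K\}$ we use
\[
D\leq h_x(AR)+|h_x(AR+B)-h_x(B)|.
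\]
The first term is at most $(KA)^\a/\a$. The second is at most $Ch_x(B)/\lambda$ if $B\geq\lambda KA$, and at most $((1+\lambda)KA)^\a/\a$ otherwise. Hence
\[
\E D\Ind{B>0,|R|\leq K}\leq C\Lt(x)/\lambda+C_{\lambda,K}.
\]
Divide by $\Lt(x)$ and let $x$, $K$ and $\lambda$ tend to infinity, in this order.

\emph{The second integral.} It equals $I(x):=\E[h_x(AR)-h_x(AR-B_-)]$. Put
\[
\beta_x=x\wedge B_-,\qquad F(y)=\E h_y(R)=\int_0^yf(t)\frac{\dd t}{t},\qquad J_\lambda(x)=\E h_{\lambda\beta_x}(AR).
\]
Then $V(x)=\E_\Q F(\beta_x)$ and $J_\lambda(x)=\E_\Q F(\lambda\beta_x/A)$. By \eqref{apriori} and \eqref{growth},
\[
|F(cy)-F(y)|\leq C\big(\log^+(1/c)+c^\a\big)\Lt(y),\qquad c>0,\ y\geq0.
\]
The ratio $\Lt(\beta_x)/\Lt(x)$ is at most $1$ and tends to $0$ a.s. So for fixed $\lambda\geq1$ dominated convergence gives
\[
|J_\lambda(x)-V(x)|\leq C_\lambda\,\E_\Q(\log^+A+A^{-\a})\Lt(\beta_x)=o(\Lt(x)).
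\]
On $\{AR\leq\lambda B_-\}$ we have $h_x(AR)\leq h_{\lambda\beta_x}(AR)$. Thus \eqref{smallB} yields
\[
I(x)\leq J_\lambda(x)+C\Lt(x)/\lambda,\qquad\lambda\geq2.
\]
In the other direction, by \eqref{cond},
\begin{align*}
I(x)\geq\E h_x(AR)\Ind{AR\leq\beta_x}&=J_1(x)-\a^{-1}\E\beta_x^\a\Ind{AR>\beta_x}\\
&\geq J_1(x)-C\,\E(1+A^\a)\Lt(\beta_x).
\end{align*}
The last expectation is again $o(\Lt(x))$. Since $\lambda$ is arbitrary, the proof is complete.
\end{proof}

Let $w(s)=\Q(A>1/s)$ for $0<s<1$ and $w(s)=-\Q(A<1/s)$ for $s\geq1$. Then
\begin{equation}\label{wint}
\int_0^\infty(1\vee s^\a)|w(s)|\frac{\dd s}{s}\leq\E_\Q\log^+A+\frac{\E_\Q A^{-\a}}{\a}<\infty .
\end{equation}
For measurable $\varphi$ with $|\varphi(s)|\leq C(1\vee s^\a)$, Fubini's theorem gives
\begin{equation}\label{wdef}
\E_\Q\int_{1/A}^1\varphi(s)\frac{\dd s}{s}=\int_0^\infty\varphi(s)w(s)\frac{\dd s}{s}.
\end{equation}
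For $\varphi=1$ both sides equal $\rho$. All passages to the limit under integrals against $w$ below are justified by \eqref{growth}, \eqref{apriori} and \eqref{wint}.

Assume \eqref{apriori} and let $\theta\in\Theta$, so that $A^{\ii\theta}=1$ $\Q$-a.s. Multiply \eqref{goldie} by $t^{\ii\theta-1}$ and integrate over $(0,x)$. The left-hand side becomes $\E_\Q\int_{x/A}^xt^{\ii\theta-1}f(t)\,\dd t$. For $\theta=0$, Proposition \ref{gainloss} gives the balance identity
\begin{equation}\label{balance}
\int_0^\infty f(xs)w(s)\frac{\dd s}{s}=\Lt(x)-V(x)+o(\Lt(x)).
\end{equation}
For general $\theta\in\Theta$ it gives
\begin{equation}\label{twisted}
\Big|x^{\ii\theta}\int_0^\infty s^{\ii\theta}f(xs)w(s)\frac{\dd s}{s}-\int_1^xt^{\ii\theta}L(t)\frac{\dd t}{t}\Big|\leq V(x)+o(\Lt(x)).
\end{equation}
We also record that
\begin{equation}\label{Vslow}
V(x)=O(\Lt(x)),\qquad V(rx)-V(x)=o(\Lt(x))\quad\text{for every }r>0.
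\end{equation}
The first relation follows from \eqref{balance}, and the second from \eqref{apriori} and $k(t)\to0$.

\subsection{First order asymptotics}
We identify limits of rescaled tails by the Choquet--Deny theorem, a method used for related problems in \cite{BBE97,GL16}.

\begin{proposition}\label{tauber}
Assume {\rm(C-1)}. In the arithmetic case assume also {\rm(C-2)} and {\rm(C-3)}. Then $\rho f(x)=\Lt(x)-V(x)+o(\Lt(x))$.
\end{proposition}

\begin{proof}
Recall that (C-1) implies \eqref{apriori}. Let $x_n\to\infty$. The functions $s\mapsto s^{-\a}f(x_ns)/\Lt(x_n)$ are non-increasing and locally uniformly bounded. By Helly's theorem and \eqref{Vslow}, we may pass to a subsequence along which
\[
f(x_ns)/\Lt(x_n)\to\varphi(s)\quad\text{for all }s>0,\qquad V(x_n)/\Lt(x_n)\to v .
\]
It suffices to show that $\varphi(1)=(1-v)/\rho$.

By \eqref{apriori} and (C-1), $\varphi$ is bounded. Applying \eqref{balance} at $rx_n$ and using \eqref{wdef} and \eqref{Vslow}, we obtain
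\begin{equation}\label{limit}
\E_\Q\int_{r/A}^r\varphi(s)\frac{\dd s}{s}=1-v,\qquad r>0.
\end{equation}
Fix $t>0$ and subtract the identities \eqref{limit} for $r=e^{u+t}$ and $r=e^u$. We see that the bounded continuous function $\chi(u)=\int_u^{u+t}\varphi(e^z)\dd z$ satisfies $\chi(u)=\E_\Q\chi(u-Z)$. Apply the Choquet--Deny theorem, divide by $t$ and let $t\downarrow0$. It follows that $\varphi(e^u)$ is a.e. constant in the non-arithmetic case, and a.e. $\omega$-periodic otherwise.

In the arithmetic case (C-2) and \eqref{apriori} give $V=o(\Lt)$. By \eqref{twisted} and (C-3), for $\theta\in\Theta\setminus\{0\}$,
\[
0=\E_\Q\int_{-Z}^0e^{\ii\theta u}\varphi(e^u)\,\dd u=\frac{\rho}{\omega}\int_0^\omega e^{\ii\theta u}\varphi(e^u)\,\dd u,
\]
where we used that $Z\in\omega\Z$ $\Q$-a.s. All non-constant Fourier coefficients vanish, so $\varphi$ is again a.e. constant.

In both cases the constant is $(1-v)/\rho$, by \eqref{limit}. Since $s^{-\a}\varphi(s)$ is monotone, $\varphi$ takes this value at every point.
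\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
By (C-2) and \eqref{apriori} we have $V=o(\Lt)$. So \eqref{DK} follows from Proposition \ref{tauber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}]
Let $y=\Lt-V$ and $\zeta=\rho f-y$. The function $\zeta$ is bounded on bounded intervals, and $\zeta=o(\Lt)$ by Proposition \ref{tauber}. Hence $\sup_{t\leq x}|\zeta(t)|=o(\Lt(x))$. The function $y$ is locally absolutely continuous, $y(0+)=0$, and
\[
ty'(t)=L(t)-k(t)\big(y(t)+\zeta(t)\big)/\rho\quad\text{a.e.}
\]
For fixed $x$ let $p(t)=\exp(-\rho^{-1}\int_t^xk(s)s^{-1}\dd s)$. Then $(py)'(t)=p(t)L(t)/t-\zeta(t)p'(t)$ a.e., and so
\[
y(x)=\int_0^xp(t)L(t)\frac{\dd t}{t}-\int_0^x\zeta(t)p'(t)\,\dd t .
\]
As $p'\geq0$ and $\int_0^xp'\leq1$, the last integral is $o(\Lt(x))$. Since $\rho f=y+\zeta$, we get \eqref{eq:killing}.
\end{proof}

\subsection{The converse}
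\begin{proof}[Proof of necessity in Theorem \ref{main}]
Assume \eqref{DK}. Then \eqref{apriori} holds, and $f(xs)$ may be replaced by $\Lt(xs)/\rho$ in \eqref{balance}. Since $(\Lt(x)-\Lt(xs))w(s)\geq0$ for all $s$, we obtain
\begin{equation}\label{deficit}
V(x)=\frac1\rho\int_0^\infty|\Lt(x)-\Lt(xs)|\,|w(s)|\frac{\dd s}{s}+o(\Lt(x)).
\end{equation}
Let $v=\limsup V(x)/\Lt(x)$, which is finite by \eqref{Vslow}. Suppose that $v>0$, and choose $x_n\to\infty$ with $V(x_n)/\Lt(x_n)\to v$. For $r\in(0,1]$ we have $V(rx_n)/\Lt(x_n)\to v$ by \eqref{Vslow}, whereas $V(rx_n)\leq(v+o(1))\Lt(rx_n)$. As $\Lt$ is non-decreasing, this forces
\[
\Lt(rx_n)/\Lt(x_n)\to1\qquad\text{for every }r\in(0,1].
\]
Now use \eqref{deficit} at $x=rx_n$ and divide by $\Lt(x_n)$. The part of the integral over $s\leq1/r$ tends to $0$. Therefore
\[
v\leq\frac1\rho\int_{1/r}^\infty s^\a|w(s)|\frac{\dd s}{s}.
\]
By \eqref{wint}, the right-hand side tends to $0$ as $r\downarrow0$, a contradiction. Thus $V=o(\Lt)$. In view of \eqref{DK}, this gives (C-2).

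Since $\rho>0$, there is $a>1$ with $\Q(A>a^2)>0$. Restricting the integral in \eqref{deficit} to $a^{-2}<s<a^{-1}$, we get $\Lt(x)-\Lt(x/a)=o(\Lt(x))$. This gives (C-1).

Consequently $f(xs)/\Lt(x)\to1/\rho$ for every $s>0$. For $\theta\in\Theta\setminus\{0\}$, \eqref{wdef} gives
\[
\int_0^\infty s^{\ii\theta}w(s)\frac{\dd s}{s}=\frac{1-\E_\Q A^{-\ii\theta}}{\ii\theta}=0 .
\]
So (C-3) follows from \eqref{twisted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For independent $A$ and $B$, finiteness of $\E A^\a\log^+B_-$ follows from (B). If $\E B_-^p<\infty$, it follows from the inequality
\[
a^\a\log^+b\leq(2\a/p)\,a^\a\log^+a+b^{p/2}\log^+b,\qquad a,b\geq0,
\]
which is checked by comparing $a^\a$ with $b^{p/2}$.

We have $\int_1^\infty k(t)t^{-1}\dd t=\E A^\a\log^+B_-<\infty$ and $\Lt\uparrow\infty$. So (C-2) holds by dominated convergence, and (ii) follows.

If $L$ is slowly varying, so is $\Lt$ \cite[Proposition 1.5.9a]{BGT89}. For $\theta\neq0$ and $\lambda=e^{2\pi/|\theta|}$, the uniform convergence theorem gives
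\[
\int_y^{\lambda y}t^{\ii\theta}L(t)\frac{\dd t}{t}=o\Big(\int_y^{\lambda y}L(t)\frac{\dd t}{t}\Big),\qquad y\to\infty .
\]
Summing over the points $y=\lambda^{-j}x\geq1$, $j\geq1$, we obtain (C-3). This proves (i).
\end{proof}

\section{Perpetuities with general $A$}\label{general}
We return to the notation of Section \ref{tool}. Signed scalars and matrices can be treated together under the following renewal property of $A$:
\begin{itemize}
\item[(K)] $U(1/2)<\infty$, and for every $v\in\R^d\setminus\{0\}$ the limit
\[
\kappa(v)=\lim_{x\to\infty}x^\a\sum_{n\geq0}\P(|\Pi_nv|>x)
\]
exists and belongs to $(0,\infty)$.
\end{itemize}
We put $\kappa(0)=0$, so that $\kappa(tv)=t^\a\kappa(v)$ for $t\geq0$. For $g\in\G$ let $U_g(v)=\sum_{n\geq0}\E g(\Pi_nv)$.

\begin{theorem}\label{matrix}
Assume {\rm(K)}, $\E\log^+|B|<\infty$ and $\E|B|^\a=\infty$. Then $\P(|R|>x)$ is regularly varying with index $-\a$ if and only if $m(x)=\E(|B|\wedge x)^\a$ is slowly varying. In this case
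\begin{equation}\label{norm}
x^\a\P(|R|>x)\sim m_\kappa(x):=\E\,\kappa(B)\Ind{|B|\leq x}.
\end{equation}
If moreover $g\in\G$ and $\kappa_g(v)=\lim x^\a U_g(v/x)$ exists for every $v$, then
\begin{equation}\label{test}
x^\a\E g(R/x)=\E\,\kappa_g(B)\Ind{|B|\leq x}+o(m(x)).
\end{equation}
\end{theorem}

\begin{proof}
For the standard basis $(e_j)$ and any matrix $G$ we have $|Ge_1|\leq\|G\|\leq\sqrt d\max_j|Ge_j|$. Together with (K) and Lemma \ref{visits}, this gives \eqref{U}. By Lemma \ref{kesten} and Theorem \ref{one},
\begin{equation}\label{green}
\E g(R/x)=\E\,U_g(B/x)+o(T(x)),\qquad g\in\G.
\end{equation}

Let $g\in\G$ vanish on the ball of radius $r$. For unit vectors $v,v'$ and $K>0$, we distinguish whether $\|\Pi_n\|\leq Kx$ or not and find
\begin{align*}
x^\a|U_g(v/x)-U_g(v'/x)|&\leq Cx^\a\big(K|v-v'|U(rx)+U(Kx)\big)\\
&\leq C\big(K|v-v'|+K^{-\a}\big).
\end{align*}
By this equicontinuity, whenever $\kappa_g$ exists it is continuous and the convergence is uniform on the unit sphere. By (K), it exists for $g=g_\lambda$ and equals $c_\lambda\kappa$, where
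\[
c_\lambda=(\lambda-1)^{-1}\int_1^\lambda s^{-\a}\dd s\to1\qquad\text{as }\lambda\downarrow1.
\]
Hence $\kappa(v)/|v|^\a$ is bounded away from $0$ and $\infty$. So $m_\kappa$ and $m_0$ are comparable, and so are their increments. By Lemma \ref{trunc}, $m_\kappa$ is slowly varying if and only if $m$ is.

\emph{Suppose that $m$ is slowly varying.} Then $x^\a T(x)=O(m(x))$ by \eqref{Tbound} and Lemma \ref{trunc}. Given $\eps>0$, uniform convergence provides $\delta\in(0,1)$ such that
\[
|x^\a U_g(b/x)-\kappa_g(b)|\leq\eps|b|^\a\qquad\text{for }|b|\leq\delta x.
\]
For all $b$ we have $|U_g(b/x)|\leq CU(rx/|b|)\leq CU(x/|b|)$. By \eqref{Tbound},
\[
\big|x^\a\E\,U_g(B/x)-\E\,\kappa_g(B)\Ind{|B|\leq x}\big|\leq\eps m_0(x)+C\big(m_0(x)-m_0(\delta x)\big)+C_\delta\sigma_\delta(x).
\]
Now \eqref{test} follows from \eqref{green} and Lemma \ref{trunc}. Taking $g=g_\lambda$, using \eqref{cut} and letting $\lambda\downarrow1$, we get \eqref{norm}.

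\emph{Suppose that $\ell(x)=x^\a\P(|R|>x)$ is slowly varying.} Take $g=g_2$ and $c=c_2$, so that $x^\a\E g(R/x)\sim c\,\ell(x)$. Given $\eps\in(0,1)$, uniform convergence and \eqref{Tbound} provide $\delta\in(0,1)$ such that
\begin{equation}\label{two}
(1-\eps)c\,m_\kappa(\delta x)\leq x^\a\E\,U_g(B/x)\leq(1+\eps)c\,m_\kappa(\delta x)+C_\delta\sigma_\delta(x).
\end{equation}
Choose $K$ with $\P(|R|\leq K)\geq1/2$. If $|B|>2x$, $\|A\|\leq x/K$ and $|R|\leq K$, then $|AR+B|>x$. So \eqref{fix} yields
\[
\P(|B|>2x)\leq2\P(|R|>x)+\P(\|A\|>x/K)\leq Cx^{-\a}(\ell(x)+1),
\]
where we used $\P(\|A\|>y)\leq U(y)$. By Potter's bounds, $\sigma_\delta=O(\ell+1)$. Combining this with \eqref{Tbound}, the left inequality in \eqref{two} and \eqref{green}, we get
\[
x^\a T(x)\leq C_\delta(\ell(x)+1)+o(x^\a T(x)).
\]
Since $x^\a T(x)\to\infty$, it follows that $\ell(x)\to\infty$ and $x^\a T(x)=O(\ell(x))$. By \eqref{green}, the middle term of \eqref{two} is therefore equivalent to $c\,\ell(x)$. In particular,
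\[
\limsup m_\kappa(x)/\ell(x)\leq1/(1-\eps),\qquad m\leq m_0+\sigma_\delta=O(\ell).
\]

For the opposite bound we average over several scales. Rearranging a double sum gives
\[
\sum_{j\geq0}\sigma_\delta(2^{-j}x)\leq Cx^\a\sum_{l\in\Z}(1\wedge2^{l\a})\P(|B|>2^l\delta x)\leq C_\delta\big(m(x)+\sigma_\delta(x)\big)=O(\ell(x)).
\]
Average the right inequality in \eqref{two} over the points $2^{-j}x$, $0\leq j<n$. Since $m_\kappa$ is non-decreasing,
\[
(1+o(1))\,c\,\ell(x)\leq(1+\eps)c\,m_\kappa(x)+C_\delta\ell(x)/n,
\]
with $C_\delta$ independent of $n$. Let $x\to\infty$, then $n\to\infty$ and then $\eps\downarrow0$. We obtain $m_\kappa\sim\ell$, so $m$ is slowly varying.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyB}{\rm(ii)}]
By \eqref{U} and \eqref{Ulim}, (K) holds with $\kappa(v)=|v|^\a/(\a\rho)$. So only the case $\P(A<0)>0$ needs a further argument. We use the stopping time of \cite[Section 9]{Gol91}.

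Extend $\Q$ so that the $A_n$ are independent, each with the $\Q$-law of $A$. Let $N=\inf\{n\geq1\colon\Pi_n>0\}$ and $q=\Q(A<0)>0$. Then $\E_\Q N=1+q\cdot q^{-1}=2$, and $\E_\Q\log\Pi_N=2\rho$ by Wald's identity. The $\Q$-law of $\log\Pi_N$ is non-arithmetic. Indeed, if it were carried by $a\Z$, then the events $\{A_1>0\}$ and $\{A_1<0,A_2<0\}$ would show that the law of $Z$ is carried by $(a/2)\Z$.

We have $\sum_n\P(\Pi_n>x)=\E_\Q\sum_n|\Pi_n|^{-\a}\Ind{\Pi_n>x}$. Under $\Q$, the logarithms of the successive positive values of $\Pi_n$ form a random walk with step $\log\Pi_N$. As in \eqref{UH} and \eqref{Ulim}, we get $x^\a\sum_n\P(\Pi_n>x)\to1/(2\a\rho)$. By \eqref{Ulim}, the same is true for $-\Pi_n$. Thus for $g(y)=g_\lambda(y)\Ind{\pm y>0}$ we have $\kappa_g(v)=c_\lambda|v|^\a/(2\a\rho)$. Apply \eqref{test} and \eqref{cut}, and let $\lambda\downarrow1$.
\end{proof}

\begin{corollary}
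Let $d\geq2$ and let $A$ be a.s. invertible. Suppose that the closed semigroup generated by its support is strongly irreducible and contains a matrix with a unique, simple, dominant eigenvalue. Suppose also that the top Lyapunov exponent is negative and that
\[
\lim_{n\to\infty}(\E\|\Pi_n\|^\a)^{1/n}=1,\qquad\E(1+\|A\|^\a)\log\max\{\|A\|,\|A^{-1}\|\}<\infty .
\]
Then {\rm(K)} holds, so Theorem \ref{matrix} applies to every $B$ with $\E\log^+|B|<\infty$ and $\E|B|^\a=\infty$.
\end{corollary}

\begin{proof}
By the renewal theorem of Guivarc'h and Le Page \cite[Theorem B$^\a$]{GL16}, there are a positive function $e$ and a probability measure $\nu$ on the projective space such that, for every unit vector $v$,
\[
x^\a\sum_{n\geq0}\P(\Pi_nv/x\in\cdot)\to e(v)\,\nu\otimes t^{-\a-1}\dd t
\]
vaguely on $(\R^d\setminus\{0\})/\{\pm1\}$, in polar coordinates. Apply this to the annulus $\{1<|y|\leq2\}$ and sum over the scales $2^jx$, $j\geq0$. This gives $\kappa(v)=e(v)/\a$.

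Since the Lyapunov exponent is negative and $\E\|A\|^\a<\infty$, we have $\E\|\Pi_{n_0}\|^s<1$ for some $n_0$ and some $s\in(0,\a)$. Hence $U(1/2)\leq2^s\sum_n\E\|\Pi_n\|^s<\infty$.
\end{proof}

Finally, Theorem \ref{one} does not require $\rho$ to be finite.

\begin{corollary}
Let $d=1$, $\E|A|^\a=1$, $\P(|A|>1)>0$ and $\E|B|^\a=\infty$. If $U(x)$ and $\P(|B|>x)$ are regularly varying with index $-\a$, then $\P(|R|>x)\sim T(x)$.
\end{corollary}

By \eqref{UH}, the assumption on $U$ holds if $\H((u,u+t])\sim t/\mu(u)$ as $u\to\infty$ for all $t>0$, with $\mu$ non-decreasing and regularly varying. This is the strong renewal theorem used in \cite{Kev16} for $\rho=\infty$.

\begin{proof}
Since $\E|A|^{\a/2}<1$ and $\E|B|^{\a/2}<\infty$, $T$ is finite by Markov's inequality. Fatou's lemma gives $T(x)/U(x)\to\infty$. So Theorem \ref{one}(ii) applies, and \eqref{sandwich} follows as before.

Write $T(x)=\sum_{n\geq0}\E\,\overline F(x/|\Pi_n|)$, where $\overline F(y)=\P(|B|>y)$, and fix $\lambda>1$. The events $\{|\Pi_n|>x/K\}$ contribute at most $U(x/K)=o(T(x))$ to each of $T(x)$ and $T(\lambda x)$. For large $K$, the ratio $\overline F(\lambda y)/\overline F(y)$ is uniformly close to $\lambda^{-\a}$ on $y\geq K$. Hence $T$ is regularly varying, and we may let $\lambda\downarrow1$ in \eqref{sandwich}.
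\end{proof}

\section{Proof of Theorem \ref{one}}\label{proofone}
Choose $b>0$ with $\P(|B|>b)>0$. As $T(x)\geq\P(|B|>b)U(x/b)$, the function $U$ is finite. Since $B_n$ is independent of $\Pi_{n-1}$, Lemma \ref{visits} gives, for every matrix $G$ and $y>0$,
\begin{equation}\label{mean}
\sum_{n\geq1}\P\big(y<\|G\Pi_{n-1}\|\,|B_n|\leq2y\big)\leq U(1/2).
\end{equation}
In particular $T(y/2)\leq T(y)+U(1/2)$. Together with the assumption at infinity, this shows that $C_0=\sup_{y>0}T(y/2)/T(y)$ is finite. With $\gamma=\log_2C_0$ we have
\begin{equation}\label{doubling}
T(\delta x)\leq C_0\delta^{-\gamma}T(x),\qquad x>0,\ 0<\delta\leq1.
\end{equation}

\emph{Terms of a given size.} Let $N(y)=\#\{n\colon y<W_n\leq2y\}$ and fix an integer $q\geq2U(1/2)$. We argue as in Khas'minskii's lemma \cite{Kha59}. The $j$-th index counted by $N(y)$ is a stopping time $\tau_j$. On $\{\tau_j<\infty\}$, apply \eqref{mean} with $G=\Pi_{\tau_j}$ to the pairs following $\tau_j$. Markov's inequality gives
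\[
\P(N(y)\geq j+q)\leq\tfrac12\P(N(y)\geq j),\qquad j\geq1.
\]
Since $\P(N(y)\geq1)\leq T(y)$, we obtain $\P(N(y)>s)\leq2^{1-s/q}T(y)$ for all $s\geq0$.

\emph{Small terms.} Let $S(y)=\sum_nW_n\Ind{W_n\leq y}$. Then $S(y)\leq y\sum_{j\geq1}2^{1-j}N(2^{-j}y)$, and $\sum_{j\geq1}j2^{1-j}=4$. Therefore, if $C_02^{-s/q}\leq1/2$,
\begin{equation}\label{small}
\begin{split}
\P(S(y)>4sy)&\leq\sum_{j\geq1}\P\big(N(2^{-j}y)>sj\big)\\
&\leq2T(y)\sum_{j\geq1}\big(C_02^{-s/q}\big)^j\leq4C_02^{-s/q}T(y).
\end{split}
\end{equation}
For one such $s$ we get
\[
\P\Big(\sum_nW_n>4sy\Big)\leq\P(M>y)+2T(y)\leq3T(y).
\]
Since $T(y)\to0$ as $y\to\infty$, this and \eqref{doubling} prove (i).

\emph{Two large terms.} Assume that $U=o(T)$. Let $N^*(y)=\#\{n\colon W_n>y\}$, so that $\E N^*(y)=T(y)$. The variable $(N^*(y)-1)_+$ counts the indices $n$ such that $W_n>y$ and $W_j>y$ for some $j>n$. For $j>n$ we have $W_j\leq\|\Pi_n\|M_n$, where
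\[
M_n=\sup_{j>n}\|A_{n+1}\cdots A_{j-1}\|\,|B_j|
\]
has the law of $M$ and is independent of the first $n$ pairs. Hence, for every $K>0$,
\begin{align*}
\E(N^*(y)-1)_+&\leq\sum_{n\geq1}\big(\P(W_n>y,\,M_n>K)+\P(\|\Pi_n\|>y/K)\big)\\
&\leq T(y)\P(M>K)+U(y/K).
\end{align*}
By \eqref{doubling}, $U(y/K)=o(T(y))$. Since $M$ is finite a.s. and $K$ is arbitrary,
\begin{equation}\label{pairs}
\E(N^*(y)-1)_+=o(T(y)),\qquad y\to\infty .
\end{equation}
In particular, $\P(M>y)=T(y)-\E(N^*(y)-1)_+\sim T(y)$.

\emph{Proof of \eqref{L1}.} We may assume that $|g|\leq1$, that $g$ is $1$-Lipschitz, and that it vanishes on the closed ball of radius $2r$, where $r\leq1$. Take $0<\delta<\eps<r$ and put
\[
\Delta=\Big|g(R/x)-\sum_ng(Y_n/x)\Big|,\qquad\Omega_x=\{N^*(\delta x)\leq1,\ S(\delta x)\leq\eps x\}.
\]
On $\Omega_x\cap\{M\leq rx\}$ we have $|R|\leq2rx$, and so $\Delta=0$. On $\Omega_x\cap\{M>rx\}$ exactly one index $n$ satisfies $W_n>\delta x$. Then $|R-Y_n|\leq\eps x$, and so $\Delta\leq\eps$. In any case $\Delta\leq2+(N^*(\delta x)-1)_+$. Consequently,
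\[
\E\Delta\leq\eps T(rx)+2\P(S(\delta x)>\eps x)+3\E(N^*(\delta x)-1)_+ .
\]
For small $\delta$, apply \eqref{small} with $y=\delta x$ and $s=\eps/(4\delta)$. By \eqref{doubling} and \eqref{pairs},
\[
\limsup_{x\to\infty}\frac{\E\Delta}{T(x)}\leq C_0r^{-\gamma}\eps+8C_0^2\,\delta^{-\gamma}2^{-\eps/(4q\delta)} .
\]
Letting $\delta\downarrow0$ and then $\eps\downarrow0$ proves (ii).

\emph{Proof of {\rm(iii)}.} For $g(y)=g_2(2y)$ we have $\Delta\geq(N^*(x)-1)_+$. So \eqref{L1} implies \eqref{pairs}. Choose $c\in(0,1)$ with $p=\P(|A|>c,|B|>c)>0$. Then
\[
\E(N^*(x)-1)_+\geq\sum_{n\geq1}\P(W_n>x,\,W_{n+1}>x)\geq p^2U(x/c^2).
\]
By \eqref{doubling}, $U=o(T)$.\qed

\section{Appendix}
In the examples below $\a=1$ and $A\geq0$.

\emph{An irregular right tail.} Let $\P(B=2^n)=2^{-n}$ for $n\geq1$, so that (b) fails. Let $A$ satisfy (A) and depend on $B$ in any way. For $\theta\in\R$,
\[
\int_0^xt^{\ii\theta}L(t)\frac{\dd t}{t}=\frac{\E(B\wedge x)^{1+\ii\theta}}{1+\ii\theta}=\frac{1}{1+\ii\theta}\sum_{1\leq n\leq\log_2x}2^{\ii n\theta}+O(1).
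\]
By Theorem \ref{main}, $x\P(R>x)\sim\rho^{-1}\log_2x$ in the non-arithmetic case. In the arithmetic case this holds if and only if $\omega/\log2$ is irrational.

\emph{Infinite mixed moments.} Let $\P(B>t)=t^{-1}e^{\sqrt{\log t}}$ for $t\geq e$, and let
\[
A=cBe^{-\sqrt{\log B}}(\log B)^{-3},
\]
with $c$ chosen so that $\E A=1$. The density of $B$ is equivalent to $t^{-2}e^{\sqrt{\log t}}$. Hence (A) holds, while $\E A^\eta B^{1-\eta}=\infty$ for all $\eta\in(0,1)$. So (d) fails, but Corollary \ref{cor} gives \eqref{DK}.

\emph{A very heavy left tail.} For $n\geq1$, let $(A,B)=(e^n,-e^{n^2})$ with probability $\frac12n^{-3}e^{-n}$. With the remaining probability $p$, let $A$ be uniform on $(0,a)$ and let $B$ have tail $1/t$ for $t\geq1$. Since $\frac12\sum_nn^{-3}<1$, we can choose $a$ so that $\E A=1$. Then (A), (B), (a), (b) and (d) hold, $L(t)=p$ for $t\geq1$, and
\[
k(t)=\frac12\sum_{n\geq1,\ n^2>\log t}n^{-3}\sim\frac{1}{4\log t},\qquad t\to\infty .
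\]
Substitute $t=x^u$ in \eqref{eq:killing}. Dominated convergence gives
\[
x\P(R>x)\sim\frac{p\log x}{\rho}\int_0^1u^{1/(4\rho)}\dd u\sim\frac{\Lt(x)}{\rho+\frac14}.
\]

\emph{The dilation in \eqref{sandwich}.} Let $A>0$ satisfy (A), and let $\P(B=4^n)=2^{-n}$ for $n\geq1$. Then $T(x)=O(x^{-1/2})$ by \eqref{Tbound}. Since $R>M$ a.s., Theorem \ref{one}(ii) gives
\[
\P(R>x)\geq\P(M\geq x)\sim T(x-)\geq T(x)+\P(B=x).
\]
Taking $x=4^n$, we see that $\limsup\P(R>x)/T(x)>1$.

\end{document}
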